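\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\e}{\epsilon}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
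\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\ks}{{}^*k}
\newcommand{\Os}{{}^*\Ocal_S}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\mumin}{\mu_{\min}}

\begin{document}

\title[Counting Points with Large Generalized GCD's]
{Counting Points with Large Generalized Greatest Common Divisors,
and Vojta's Conjecture for Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman deduced from Vojta's conjecture an upper bound for the
generalized greatest common divisor of a rational point with respect to
a smooth subvariety. We show that Vojta's conjecture also bounds the
\emph{number} of points whose greatest common divisor has any given
size, with the exponent that one predicts by counting residue classes.
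Silverman's inequality is the case in which this bound is less than one.
Our bound involves only the truncated counting function, requires no
hypothesis on the canonical divisor, and is uniform in families.
Special cases include a geometric sieve with no secondary term and the
upper bound conjectured by Batyrev and Manin.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Bugeaud, Corvaja, and Zannier~\cite{BCZ} says that
\[
  \log\gcd(a^n-1,b^n-1)=o(n)
\]
for multiplicatively independent integers $a,b\ge2$.
Silverman~\cite{Sil} interpreted the lefthand side as a height
$h_{\gcd}(P;Y)$ relative to the exceptional divisor of a blowup, and he
derived the following bound. Here $h'_{D,S}$ is the part of the
height~$h_D$ that comes from the places outside~$S$.

\begin{theorem}[Silverman {\cite[Theorem~6]{Sil}}]
\label{thm:silverman}
Let $X$ be a smooth projective variety over a number field~$k$, let $A$
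be ample, let $D\sim-K_X$ be a normal crossings divisor, and let $Y$ be
a smooth subvariety of codimension $r\ge2$ that is disjoint from~$D$.
Assume Vojta's conjecture. Given a finite set of places~$S$ and $\e>0$,
there is a closed set $Z\subsetneq X$ such that
\[
  (r-1)h_{\gcd}(P;Y)\le h'_{D,S}(P)+\e h_A(P)+O(1)
  \qquad\text{on $X(k)\smallsetminus Z$.}
\]
\end{theorem}

(Silverman has $r-1+\delta\e$ in place of $r-1$. The two forms are
equivalent, since $h'_{D,S}\ll h_A$.) Yasuda~\cite{Yasuda} treated
singular centers, again conditionally. Unconditional results for integral
and almost integral points are due to Corvaja and Zannier~\cite{CZ},
Levin~\cite{Levin1}, Wang and Yasufuku~\cite{WY}, and Xiao~\cite{Xiao},
and Levin~\cite{Levin2} has recently settled the case of abelian
surfaces. According to~\cite{Levin2}, two proofs of Vojta's conjecture
itself, with truncated counting functions, were announced in
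December~2026, one by Alp\"oge and a collaborator and one by OpenAI.

These results concern the threshold beyond which large greatest common
divisors do not occur. In this paper we bound how often they occur at
every level below the threshold. In the situation of
Theorem~\ref{thm:silverman}, and with heights taken relative to~$k$, we
deduce from Vojta's conjecture that there are $Z\subsetneq X$ and $C$
such that
\begin{equation}
  \label{eq:intro}
  \#\left\{P\in X(k)\smallsetminus Z:
  \begin{gathered} h_A(P)\le H,\\
  h'_{D,S}(P)-(r-1)h_{\gcd}(P;Y)\le\tau\end{gathered}\right\}
  \le Ce^{\tau+\e H}
\end{equation}
for all $H\ge1$ and all $\tau\in\RR$. Since a nonempty set has at least
one element, \eqref{eq:intro} contains Theorem~\ref{thm:silverman}. Our
main result (Theorem~\ref{thm:main}) is stronger than~\eqref{eq:intro}
in three ways. The divisor~$D$ need not be anticanonical and may meet~$Y$
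transversally. The function $h'_{D,S}$ is replaced by its truncation.
Finally, $(X,D,Y)$ may move in a family, while $C$ and the degree of~$Z$
remain bounded.

Like Silverman's theorem, our results are conditional. We use Vojta's
original conjecture for rational points, but we need it for auxiliary
varieties of every dimension over~$k$, and not only for the blowup
of~$X$. We have not examined the announced proofs. If either is correct,
then everything proven here is unconditional.

The closest earlier work known to us is that of McKinnon~\cite{McK}, who
used Vojta's conjecture to show that rational points repel one another
and deduced the Batyrev--Manin conjecture for K3 surfaces, and the
preprint~\cite{Cond}, which applies the conjecture to blowups of powers
of~$\PP^1$ in order to count elliptic curves. A link between Vojta's
conjecture and counting heuristics is also discussed in~\cite{ESZ}.

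The difficulty in higher dimension is that a cluster of nearby points
may lie on a subvariety that varies with the cluster. We handle this by
attaching a lattice to the tangent space at each point, as in Peyre's
theory of freeness~\cite{Peyre}, and by bounding the degrees of
\emph{all quotients} of this lattice from below. That bound is in the
spirit of Vojta's tautological conjecture~\cite{VojtaCIME}, and it rests
on the algebraicity theorem of Campana and P\u{a}un~\cite{CP}. We then
subdivide a set of points by congruences, as in the determinant
method~\cite{BP,HB}, and compare the loss of points with the degree of
the tangent lattice. The use of fiber powers to obtain uniformity goes
back to Caporaso, Harris, and Mazur~\cite{CHM}.

Section~\ref{sec:special} presents three consequences over~$\QQ$, and
Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:vojta} we
state Vojta's conjecture and pass to its truncated form.
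Sections~\ref{sec:tangent} and~\ref{sec:integral} contain the bound for
tangent lattices and the counting argument. The main theorem is stated
and proven in Section~\ref{sec:main}, and the special cases are deduced
in Section~\ref{sec:proofs}. Section~\ref{sec:final} describes what
remains open.

\section{Three special cases over $\QQ$}
\label{sec:special}

Throughout this section we assume Vojta's conjecture
(Conjecture~\ref{conj:vojta}) for $k=\QQ$. We write
$\|\bfx\|=\max|x_i|$, and $\rad(m)$ is the product of the primes
dividing~$m$. The first result refines~\cite[Theorem~2]{Sil}.

\begin{theorem}
\label{thm:Pn}
Let $f_1,\ldots,f_t\in\ZZ[X_0,\ldots,X_n]$ be forms that define a smooth
subscheme $V\subset\PP^n_\QQ$ of pure codimension $r\ge2$, and let
$\e>0$. There are a nonzero form~$g$ and a constant~$C$ with the
following property. For $B,G\ge1$, let $\Ncal(B,G)$ be the set of
primitive $\bfx\in\ZZ^{n+1}$ with
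\[
  g(\bfx)\ne0,\qquad \|\bfx\|\le B,\qquad
  \gcd\bigl(f_1(\bfx),\ldots,f_t(\bfx)\bigr)\ge G.
\]
\begin{enumerate}
\item[(a)] We have $\#\Ncal(B,G)\le CB^{n+1+\e}/G^{r-1}$.
\item[(b)] If $V$ is transversal to every intersection of coordinate
hyperplanes, then for all $R\ge1$,
\[
  \#\bigl\{\bfx\in\Ncal(B,G):\rad(x_0x_1\cdots x_n)\le R\bigr\}
  \le CB^\e R/G^{r-1}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
Take $f_1=X_1-X_0$ and $f_2=X_2-X_0$ on~$\PP^2$. Off a curve, there are
$O(B^\e R/G)$ primitive triples of size at most~$B$ with
\[
  \rad(x_0x_1x_2)\le R\qquad\text{and}\qquad\gcd(x_1-x_0,x_2-x_0)\ge G.
\]
In particular there are none once $G$ exceeds a multiple of $B^\e R$,
which gives the inequality of~\cite[Example~1]{Sil}.
\end{example}

\begin{example}
The geometric sieve of Ekedahl and Bhargava~\cite{Ek,Bh} bounds the
number of $\bfx$ for which the $f_i(\bfx)$ have a common prime factor
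larger than~$G$ by $O(B^{n+1}/G^{r-1}+B^{n+2-r})$. This stops improving
at $G=B$, whereas~(a) continues to improve until no points are left.
The exponents in~(a) can be attained in the new range. For
\[
  (f_1,f_2,f_3)=(X_0X_1,X_0X_2,X_1X_2)
  \qquad\text{and}\qquad \bfx=(bc,ac,ab),
\]
with $a,b,c$ pairwise coprime and of size~$B^{1/2}$, the greatest common
divisor is $abc$. Thus $G\asymp B^{3/2}$, and there are $\gg B^3/G$ such
points off any given curve.
\end{example}

The second result is uniform in the polynomials and allows singularities.

\begin{definition}
For $f_1,\ldots,f_t\in\ZZ[X_1,\ldots,X_n]$ and $\bfx\in\ZZ^n$ not a
common zero, let $\gcd_r(f;\bfx)$ be the largest common divisor~$m$ of
the $f_i(\bfx)$ such that the Jacobian matrix of~$f$ at~$\bfx$ has rank
at least~$r$ modulo each prime dividing~$m$. Let $\|f\|$ be the largest
absolute value of a coefficient of the~$f_i$.
\end{definition}

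\begin{theorem}
\label{thm:uniform}
Given $n,t,d\ge1$, $r\ge2$, and $\e>0$, there is a constant~$C$ with the
following property. For any nonzero
$f_1,\ldots,f_t\in\ZZ[X_1,\ldots,X_n]$ of degree at most~$d$, there is a
nonzero polynomial~$g$ of degree at most~$C$ such that for all $B,G\ge1$,
\[
  \#\bigl\{\bfx\in\ZZ^n: g(\bfx)\ne0,\ \|\bfx\|\le B,\
  \gcd\nolimits_r(f;\bfx)\ge G\bigr\}
  \le C\|f\|^\e\frac{B^{n+\e}}{G^{r-1}}.
\]
\end{theorem}

\begin{example}
For $f_i=X_i-a_i$ and $r=t=n$, we are counting the $\bfx$ with
$\gcd(x_1-a_1,\ldots,x_n-a_n)\ge G$, uniformly in the~$a_i$. The factor
$\|f\|^\e$ cannot be omitted. Indeed, by the Chinese remainder theorem we
can choose the~$a_i$ so that every point of a given box has an
arbitrarily large greatest common divisor.
\end{example}

Our main theorem has content even when nothing is blown up. It then
yields the upper bound conjectured by Batyrev and Manin~\cite{BM}.

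\begin{theorem}
\label{thm:BM}
Let $X/\QQ$ be a smooth projective variety, let $A$ be ample, and let
$a$ be the least real number such that $K_X+aA$ is pseudoeffective. For
every $\e>0$ there is a dense open set $U\subset X$ such that
\[
  \#\bigl\{P\in U(\QQ):h_A(P)\le\log B\bigr\}\ll B^{a+\e}.
\]
\end{theorem}

\section{Generalized gcds and tangent lattices}
\label{sec:notation}

Varieties are geometrically irreducible. We use the following notation.
\begin{itemize}
\item $k$ is a number field. For a place $v$, the absolute value
$|\cdot|_v$ extends a standard one on~$\QQ$, and $n_v=[k_v:\QQ_v]$. If
$v$ is finite, $\mathrm{N}v$ is the size of its residue field.
\item $S$ is a finite set of places containing the infinite ones,
$\Ocal_S$ is the ring of $S$-integers, and $\Nm(a)=\#(\Ocal_S/a\Ocal_S)$.
\item $h(\bfx)=\sum_vn_v\log\max\{1,|x_1|_v,\ldots,|x_N|_v\}$ for
$\bfx\in k^N$.
\item $h_D$ and $\lambda_D(\,\cdot\,,v)$ are global and local heights
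for a divisor~$D$. Like~$h$, they are relative to~$k$, so they are
$[k:\QQ]$ times those of~\cite{Sil}. For ample $A$ we take $h_A\ge1$.
\end{itemize}
For $D$ effective and $P\notin D$ we put
\[
  h'_{D,S}(P)=\sum_{v\notin S}\lambda_D(P,v),\qquad
  h^{(1)}_D(P)=\sum_{v\nmid\infty}\min\{\lambda_D(P,v),\log\mathrm{N}v\}.
\]
A normal crossings divisor is \emph{strict} if it is a sum of smooth
divisors.

\begin{definition}
Let $\pi:\tilde X\to X$ be the blowup along~$Y$, with exceptional
divisor~$\tilde Y$, and let $\tilde P$ be the lift of $P\notin Y$.
Following~\cite{Sil}, we set $h_{\gcd}(P;Y)=h_{\tilde Y}(\tilde P)$. We
also set $h^{(1)}_{D\cup Y}(P)=h^{(1)}_{\pi^*D+\tilde Y}(\tilde P)$.
\end{definition}

It is clear that
\begin{equation}
  \label{eq:trunccompare}
  h^{(1)}_{D\cup Y}\le h^{(1)}_D+h_{\gcd}(\,\cdot\,;Y)+O(1)
  \qquad\text{and}\qquad h^{(1)}_D\le h'_{D,S}+O(1).
\end{equation}
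By Dirichlet's unit theorem, a nonzero $a\in\Ocal_S$ can be multiplied
by a unit so that
\begin{equation}
  \label{eq:balanced}
  |a|_v\gg1\ \text{ for all $v\in S$,}\qquad\text{and then}\qquad
  h(a)=\log\Nm(a)+O(1).
\end{equation}

A \emph{hermitian space} is a finite dimensional $k$-vector space~$E$
with a hermitian norm at each infinite place and with the norms at the
finite places that come from an $\Ocal_k$-lattice. Its degree is
\[
  \deg E=-\sum_vn_v\log\|\xi_1\wedge\cdots\wedge\xi_e\|_v
\]
for any basis $\xi_1,\ldots,\xi_e$. Subspaces, quotients, duals, and
exterior powers carry the induced norms. We let $\mumin(E)$ be the
minimum of $\deg Q/\dim Q$ over the nonzero quotients~$Q$ of~$E$, with
$\mumin(0)=\infty$. The degree is additive,
$\deg E=\deg E'+\deg E/E'$. If a linear isomorphism $E_1\to E_2$ has
operator norm at most $c_v$ at each place, then
\begin{equation}
  \label{eq:slope}
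  \deg E_1\le\deg E_2+(\dim E_1)\sum_vn_v\log c_v.
\end{equation}
We call a collection of linear maps \emph{bounded} if one choice of
$(c_v)$, with $c_v=1$ for almost all~$v$, bounds all of their operator
norms. A vector bundle~$\mathcal E$ on a projective variety is always
given norms by choosing a model and hermitian metrics. Its fiber at a
rational point~$P$ then has degree $h_{\det\mathcal E}(P)+O(1)$.

\begin{definition}
Let $\bfx=(x_1,\ldots,x_N)$ be a tuple of nonzero $S$-integers. We let
$E_\bfx$ be $k^N$ with the norms
\[
  \|\xi\|_v=
  \begin{cases}
  \max_i|\xi_i|_v&\text{if $v\notin S$,}\\
  \max_i|\xi_i/x_i|_v&\text{if $v\in S$ is finite,}\\
  \bigl(\sum_i|\xi_i/x_i|_v^2\bigr)^{1/2}&\text{if $v$ is infinite.}
  \end{cases}
\]
A point $\bfx$ of a variety $V\subset\GG_m^N$ is \emph{admissible} if it
is a smooth point of~$V$ and its coordinates are $S$-integers. Its
\emph{tangent lattice} is the tangent space $T_\bfx V$, viewed as a
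subspace of~$E_\bfx$.
\end{definition}

The space $E_\bfx$ is an orthogonal sum of lines of degrees
$\log\Nm(x_i)\ge0$. Any subspace $E'$ projects isomorphically onto some
coordinate subspace, so \eqref{eq:slope} gives
\begin{equation}
  \label{eq:subspace}
  \deg E'\le\deg E_\bfx=\sum_i\log\Nm(x_i)\le Nh(\bfx).
\end{equation}

\section{Vojta's conjecture}
\label{sec:vojta}

From now on we fix $k$ and assume the following statement.

\begin{conjecture}[Vojta {\cite[Conjecture~3.4.3]{Vojta}}]
\label{conj:vojta}
Let $X/k$ be any smooth projective variety, $D$ a normal crossings
divisor, $A$ an ample divisor, $S$ a finite set of places, and $\e>0$.
Then there is a closed set $Z\subsetneq X$ such that
\[
  h_{K_X+D}(P)\le h'_{D,S}(P)+\e h_A(P)+O(1)
  \qquad\text{on $X(k)\smallsetminus Z$.}
\]
\end{conjecture}

We will need the truncated form of the conjecture~\cite{VojtaABC} for
rational points. We derive it by the factorization device that Vojta used
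in~\cite{VojtaRat} to obtain the $abc$ conjecture. The same device
reappears in Section~\ref{sec:main}.

Let $D=D_1+\cdots+D_J$ be a strict normal crossings divisor on~$X$, with
each $D_j$ smooth, and let $s_j$ be the canonical section
of~$\Ocal(D_j)$. Choose $S$ so that $\Ocal_S$ is a principal ideal
domain with infinitely many units and the $D_j$ extend to effective
Cartier divisors on a projective model of~$X$ over~$\Ocal_S$. For
$v\notin S$, let $e_j(P,v)$ be the intersection multiplicity of $P$
and~$D_j$ at~$v$. Fix $n\ge1$, let
$\Mcal=\{0,\ldots,n\}^J\smallsetminus\{0\}$, and for
$\bfy=(y_m)_{m\in\Mcal}$ write
\[
  \bfy^{[j]}=\prod_{m\in\Mcal}y_m^{m_j}.
\]

\begin{lemma}
\label{lem:factor}
For each $P\in X(k)\smallsetminus D$ there are nonzero $y_m\in\Ocal_S$
such that $\ord_v\bfy^{[j]}=e_j(P,v)$ for all $j$ and all $v\notin S$, and
\[
  \sum_m\log\Nm(y_m)\le\sum_mh(y_m)\le h^{(1)}_D(P)+\frac1nh_D(P)+O(1).
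\]
\end{lemma}

\begin{proof}
At $v\notin S$ write $e_j(P,v)=na_j+m_j$ with $0\le m_j<n$. We prescribe
the order~$1$ for $y_m$ if $m=(m_j)\ne0$, the order $a_j$ for the
variable indexed by $n$ times the $j$th unit vector, and the order~$0$
for the others. The sum of these orders is at most
$\min\{1,e\}+e/n$, where $e=\sum_je_j(P,v)$. Now choose generators of the
resulting ideals that satisfy~\eqref{eq:balanced}.
\end{proof}

\begin{proposition}
\label{prop:trunc}
For $X$, $D$ as above, $A$ ample, and $\e>0$, we have
$h_{K_X+D}\le h^{(1)}_D+\e h_A+O(1)$ on the rational points outside a
proper closed subset of~$X$.
\end{proposition}

\begin{proof}
Let $\hat X\to X$ be the torus bundle of tuples $(z_j)$, where $z_j$ is
a nonzero vector in the fiber of~$\Ocal(D_j)$. The map
$(s_j/z_j):\hat X\to\AA^J$ is smooth, because the $D_j$ are transversal.
Its base change
\[
  U=\bigl\{(P,z,\bfy)\in\hat X\times\AA^\Mcal:
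  s_j(P)=z_j\bfy^{[j]}\text{ for all }j\bigr\}
\]
is therefore smooth over~$\AA^\Mcal$. So $\prod y_m$ cuts out a strict
normal crossings divisor on~$U$, with dense complement
$U^\circ\cong(X\smallsetminus D)\times\GG_m^\Mcal$. Choose a smooth
projective $X'\supset U$ that maps to $X\times(\PP^1)^\Mcal$ and for
which $D'=X'\smallsetminus U^\circ$ is a normal crossings divisor.
Logarithmic forms pull back to logarithmic forms, so $K_{X'}+D'$ is the
pullback of $K_X+D$ plus an effective divisor supported on~$D'$.

Lemma~\ref{lem:factor} lifts $P$ to a point $P'=(P,\bfy)\in U^\circ(k)$
that is $S$-integral on a fixed model of~$U$. Hence
$h'_{D',S}(P')=\sum\log\Nm(y_m)+O(1)$. An ample height of $P'$ is
$O_n(h_A(P))$. Thus Conjecture~\ref{conj:vojta} for $(X',D')$ gives a
closed set $Z'\subsetneq X'$ such that
\[
  h_{K_X+D}(P)\le h^{(1)}_D(P)+\frac1nh_D(P)+\frac\e2h_A(P)+O(1)
  \qquad\text{if $P'\notin Z'$.}
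\]
For $P$ outside a proper closed subset of~$X$, the fiber of
$Z'\cap U^\circ$ over~$P$ lies in a hypersurface of bounded degree
in~$\GG_m^\Mcal$. We can therefore arrange that $P'\notin Z'$ by
multiplying the $y_m$ by units taken from a fixed finite set. It only
remains to have chosen $n$ large enough.
\end{proof}

\section{Applying Vojta's conjecture to tangent lattices}
\label{sec:tangent}

We will argue with sequences of counterexamples, and it is convenient to
use an ultrapower. Fix a nonprincipal ultrafilter on the positive
integers. All limits are taken along it, and a statement about sequences
is said to hold if it holds on a set of indices in the ultrafilter. Let
$\ks$ and $\Os$ be the ultrapowers of $k$ and~$\Ocal_S$. Heights and
degrees are computed term by term, so they are sequences of real
numbers. The letter $H$ denotes a sequence with limit~$\infty$, and
$O(H)$ and $o(H)$ denote sequences whose ratio to~$H$ has finite limit
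and limit zero, respectively. An \emph{internal} set is an ultraproduct
of sets. We use three standard facts.
\begin{itemize}
\item The field $k$ is algebraically closed in~$\ks$, and the elements of
height $O(H)$ form a subfield of~$\ks$. A point with coordinates in~$\ks$
is a generic point of a variety over~$k$, called its \emph{locus}.
\item A closed subvariety of $\GG_m^N$ over $\ks$ is the same as a
sequence of closed subvarieties over~$k$ of bounded degree. This
identification respects dimensions, smooth points, and tangent
spaces~\cite{DS}.
\item Countably many internal sets with the finite intersection property
have a common element. So a Zariski dense internal subset of a variety
contains a point that is generic over any given countable field of
definition.
\end{itemize}

We also need two results from algebraic geometry. Part~(b) of the first
builds on work of Bogomolov--McQuillan and of Bost.

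\begin{theorem}[\cite{GKP}, {\cite[Theorem~1.1]{CP}}]
\label{thm:CP}
Let $X/\CC$ be a smooth projective variety, and let $\alpha$ be a real
linear form on numerical divisor classes that is nonnegative on effective
divisors. Define the slope of a torsion free sheaf $\Fcal$ to be
$\alpha(\det\Fcal)/\operatorname{rank}\Fcal$.
\begin{enumerate}
\item[(a)] Torsion free sheaves have unique Harder--Narasimhan
filtrations. The maximal and minimal slopes are additive under tensor
product modulo torsion.
\item[(b)] A foliation $\Fcal\subset T_X$ with positive minimal slope has
algebraic leaves.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{ADK}}]
\label{thm:ADK}
Let $X\dashrightarrow X'$ be a dominant rational map of projective
varieties over~$k$, and let $\Delta\subsetneq X$ be closed. There are
birational morphisms $X_1\to X$ and $X_2\to X'$ from smooth projective
varieties, and strict normal crossings divisors $\Gamma_i\subset X_i$,
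such that $\Gamma_1$ contains the preimage of~$\Delta$ and the induced
map $f:(X_1,\Gamma_1)\to(X_2,\Gamma_2)$ is a toroidal morphism. In
particular $f^{-1}(\Gamma_2)\subset\Gamma_1$, and
\[
  df:T_{X_1}(-\log\Gamma_1)\longrightarrow f^*T_{X_2}(-\log\Gamma_2)
\]
is surjective.
\end{theorem}

We first extend Vojta's inequality for integral points from forms of top
degree to forms of any degree.

\begin{proposition}
\label{prop:forms}
Let $X/k$ be smooth and projective, let $A$ be ample, and let $\Delta$
be a strict normal crossings divisor. Let $P\in X(\ks)$ be generic
over~$k$, with $h_A(P)=O(H)$ and $h'_{\Delta,S}(P)=O(1)$. Then
$\lim h_L(P)/H\le0$ for every invertible subsheaf
$L\subset\Omega^p_X(\log\Delta)$ with $p\ge1$.
\end{proposition}

\begin{proof}
For a divisor $M$ on $X_{\bar k}$, put $\alpha(M)=\lim h_M(P)/H$. This
is finite and additive, and it is nonnegative on effective divisors
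because $P$ is generic. If $M$ is numerically trivial, then $A\pm nM$ is
ample for all~$n$, so $\alpha(M)=0$. Thus Theorem~\ref{thm:CP} applies
to~$\alpha$. Since $P$ is a sequence of $k$-rational points, $\alpha$ is
Galois invariant, and Harder--Narasimhan filtrations of sheaves defined
over~$k$ are defined over~$k$.

Suppose that $\alpha(L)>0$. By Theorem~\ref{thm:CP}(a), the maximal
slope of $\Omega^1_X(\log\Delta)$ is positive, so $T_X(-\log\Delta)$ has
a negative Harder--Narasimhan slope. Let $\Fcal\subset T_X(-\log\Delta)$
be the part of the filtration with positive slopes, and let $\Qcal$ be
the quotient, of rank $s\ge1$. The slopes of $\Qcal$ are nonpositive and
one of them is negative. Hence
\begin{equation}
  \label{eq:Mpositive}
  M=(\det\Qcal)^{-1}\subset\Omega^s_X(\log\Delta)
  \qquad\text{satisfies}\qquad\alpha(M)>0.
\end{equation}

We claim that $\Fcal$ is generically the kernel of the differential of a
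dominant rational map $X\dashrightarrow X'$ over~$k$. If $\Fcal=0$ we
take the identity. Otherwise, the Lie bracket induces an
$\Ocal_X$-linear map $\Fcal\otimes\Fcal\to\Qcal$, which vanishes by
comparison of slopes. So the saturation $\Fcal'$ of $\Fcal$ in~$T_X$ is
a foliation. Every nonzero torsion free quotient of $\Fcal'$ contains a
quotient of $\Fcal$ of the same rank, and hence has positive slope. By
Theorem~\ref{thm:CP}(b) the leaves are algebraic. We take for $X'$ a
projective model of the field of first integrals in~$k(X)$, which has
transcendence degree~$s$. This proves the claim.

Now apply Theorem~\ref{thm:ADK}. Let $P_1$ be the lift of $P$ to~$X_1$,
let $P_2=f(P_1)$, and let $\Delta_1$ and $\Gamma$ be the reduced
preimages in~$X_1$ of $\Delta$ and of~$\Gamma_2$. The surjectivity
of~$df$ shows that $M'=f^*\Omega^s_{X_2}(\log\Gamma_2)$ is a line
subbundle of $\Omega^s_{X_1}(\log\Gamma_1)$. The pullback of $M$ is a
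subsheaf of $\Omega^s_{X_1}(\log\Delta_1)$ that generically agrees
with~$M'$. So it equals $M'(-R)$ for an effective divisor~$R$.

Let $z=0$ be a component of~$\Gamma$, and work at a general point of it.
The vector $df(z\partial_z)$ is nonzero, since its value on $d\log t$,
for $t$ a local equation of~$\Gamma_2$, is the order of $f^*t$ along
$z=0$. As $df$ is surjective, a local generator of~$M'$ has nonzero
contraction with $z\partial_z$, that is, it has a pole along $z=0$.
Therefore every component of $\Gamma$ that is not in~$\Delta_1$ occurs
in~$R$. Since $h'_{\Delta_1,S}(P_1)=O(1)$, we obtain
\[
  h_R(P_1)\ge h'_{\Gamma,S}(P_1)-O(1)\ge h^{(1)}_{\Gamma_2}(P_2)-O(1).
\]
The second inequality holds because, outside a fixed finite set of
places, $P_1$ meets $\Gamma$ wherever $P_2$ meets~$\Gamma_2$. Hence
\[
  h_M(P)\le h_{K_{X_2}+\Gamma_2}(P_2)-h^{(1)}_{\Gamma_2}(P_2)+O(1).
\]
The point $P_2$ is generic and has height $O(H)$, so
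Proposition~\ref{prop:trunc} gives $\alpha(M)\le0$. This
contradicts~\eqref{eq:Mpositive}.
\end{proof}

In the next statement it is essential that the quotient need not depend
algebraically on the point.

\begin{proposition}
\label{prop:quotient}
Let $\bfx$ be a tuple of nonzero elements of~$\Os$ with $h(\bfx)=O(H)$,
and let $W\subset\GG_m^N$ be its locus. Then $\lim(\deg Q)/H\ge0$ for
every quotient $Q$ of~$T_\bfx W$.
\end{proposition}

\begin{proof}
Write $x_i=u_ia_i$, where $u_i$ is a unit and $a_i$
satisfies~\eqref{eq:balanced}. These elements have height $O(H)$. Choose
a smooth projective model $X_0$ of the field that they generate over~$k$,
such that all $u_i$ and $a_i$ are morphisms to~$\PP^1$ and such that the
zeros and poles of the~$u_i$, together with the poles of the~$a_i$, form
a strict normal crossings divisor~$\Delta_0$. The inclusion
$k(X_0)\subset\ks$ defines a generic point $P_0$ of height $O(H)$ with
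$h'_{\Delta_0,S}(P_0)=O(1)$.

The differential of the dominant map $X_0\dashrightarrow W$ is a
surjection
\[
  T_{X_0}(-\log\Delta_0)|_{P_0}\longrightarrow T_\bfx W\subset E_\bfx,
\]
and we check that it is bounded. In $\Omega^1_{X_0}(\log\Delta_0)$ we have
$\|du_i/u_i\|_v\le c_v$ and $\|da_i\|_v\le c_v\max\{1,|a_i|_v\}$, with
$c_v=1$ for almost all~$v$. This bounds $dx_i=x_i\,du_i/u_i+u_i\,da_i$
for $v\notin S$. By~\eqref{eq:balanced} it also bounds
$dx_i/x_i=du_i/u_i+da_i/a_i$ for $v\in S$.

Suppose that $\deg Q\le-\kappa H$ for some real $\kappa>0$, and let
$p=\dim Q$. By~\eqref{eq:slope}, the line $\bigwedge^pQ^\vee$ pulls back
to a line of degree at least $\kappa H-O(1)$ in the fiber of
$\Omega^p_{X_0}(\log\Delta_0)$ at~$P_0$. This line is a point~$P$ of the
projective bundle of lines in $\Omega^p_{X_0}(\log\Delta_0)$, and the
tautological subbundle~$L$ satisfies
\[
  h_L(P)\ge\kappa H-O(1).
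\]
The tensor product of $L^{-1}$ with a sufficiently ample bundle
from~$X_0$ is ample, so $P$ has height $O(H)$.

Let $X$ be a resolution of the locus of~$P$ on which the reduced
preimage $\Delta$ of $\Delta_0$ has strict normal crossings. Since
$X\to X_0$ is dominant, $L$ pulls back to a subsheaf of
$\Omega^p_X(\log\Delta)$. The lift of $P$ to~$X$ now contradicts
Proposition~\ref{prop:forms}.
\end{proof}

We next apply Proposition~\ref{prop:quotient} to many congruent points at
once. The cost of letting the variety move is then shared among all of
the points.

\begin{lemma}
\label{lem:power}
Let $\bfb$ be a tuple of nonzero elements of~$\Os$, and let
$V\subset\GG_m^N$ be a closed subvariety defined over~$k(\bfb)$. Let
$0\ne q\in\Os$ and $\bfc\in(\Os)^N$ be rational over~$k(\bfb)$. Let
$\bfx_1,\ldots,\bfx_m$ be admissible points of~$V$ that are independent
generic points over~$k(\bfb)$ and are congruent to~$\bfc$ modulo~$q$.
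Suppose that all of these data have height $O(H)$, and that for some
real $\kappa>0$,
\[
  \mumin(T_{\bfx_i}V)\le\log\Nm(q)-\kappa H\qquad\text{for all $i$.}
\]
Then $m\kappa H\le\deg E_\bfb+o(H)$.
\end{lemma}

\begin{proof}
Let $\bfz$ be the tuple formed by $\bfb$, the $\bfx_i$, and the nonzero
coordinates of the vectors $(\bfx_i-\bfc)/q$. Let $W$ be its locus. Then
$T_\bfz W$ is the space of $k$-derivations $k(\bfz)\to\ks$. The kernel
$T$ of the projection $T_\bfz W\to E_\bfb$ consists of the derivations
that kill $k(\bfb)$, so $T\cong\bigoplus_iT_{\bfx_i}V$ as a vector space.
By \eqref{eq:slope} and~\eqref{eq:subspace},
\begin{equation}
  \label{eq:base}
  \deg(T_\bfz W/T)\le\deg E_\bfb.
\end{equation}

A derivation in $T$ that sends $\bfx_i$ to $\xi_i$ sends
$(\bfx_i-\bfc)/q$ to $\xi_i/q$. (In an omitted coordinate, $\xi_i$ is
therefore zero.) So the map from $T$ to the orthogonal sum
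$\bigoplus_iT_{\bfx_i}V$ has norm at most $|q|_v$ for $v\notin S$ and at
most~$1$ for $v\in S$. Let $Q_i$ be a quotient of $T_{\bfx_i}V$ that
attains $\mumin$, and let $T'$ be the kernel of $T\to\bigoplus_iQ_i$.
Then \eqref{eq:slope} gives
\[
  \deg(T/T')\le\sum_i\bigl(\deg Q_i-(\dim Q_i)\log\Nm(q)\bigr)
  \le-m\kappa H.
\]
Add this to~\eqref{eq:base} and apply Proposition~\ref{prop:quotient} to
the quotient $T_\bfz W/T'$.
\end{proof}

\begin{lemma}
\label{lem:cluster}
Let $V\subset\GG_m^N$ be a closed subvariety over~$\ks$, let
$0\ne q\in\Os$ have height $O(H)$, and let $\kappa>0$. In any one residue
class modulo~$q$, the admissible points $\bfx\in V$ with
\[
  h(\bfx)\le H\qquad\text{and}\qquad
  \mumin(T_\bfx V)\le\log\Nm(q)-\kappa H
\]
are not Zariski dense in~$V$.
\end{lemma}

\begin{proof}
Suppose that this internal set is dense. The polynomials vanishing on~$V$
are generated by those of some degree at most~$d$. By linear algebra, the
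latter are exactly the polynomials of degree at most~$d$ that vanish at a
suitable finite collection of points of the set. Let $\bfb$ consist
of~$q$ and the coordinates of these points, and let $\bfc$ be one of the
points. Then $V$ is defined over~$k(\bfb)$, and $\deg E_\bfb=O(H)$. For
every~$m$, the set contains $m$ independent generic points
over~$k(\bfb)$. For large~$m$ this contradicts Lemma~\ref{lem:power}.
\end{proof}

\section{Counting integral points}
\label{sec:integral}

Fix $S$, $N$, and $d$. We say that a closed subvariety
$V\subset\GG_m^N$ over~$k$ has \emph{type} $(d,\eta)$ if it is the set
of zeros of polynomials of degree at most~$d$ whose coefficients lie
in~$k$ and have height at most~$\eta$. The number of polynomials can be
bounded in terms of $N$ and~$d$. The constants in this section do not
depend on $V$ or~$\eta$.

\begin{proposition}
\label{prop:free}
For every $\e>0$ there is a constant~$C$ such that, for every $V$ of
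type $(d,\eta)$, the admissible points with
\[
  \mumin(T_\bfx V)<-\e\bigl(h(\bfx)+\eta+C\bigr)
\]
are zeros of a single polynomial of degree at most~$C$ that does not
vanish identically on~$V$.
\end{proposition}

\begin{proof}
Otherwise there is a counterexample $(V_\ell,\eta_\ell)$ for each
$C=\ell$. We obtain a variety $V$ over~$\ks$ and a Zariski dense internal
set~$\Sigma$ of admissible points with
$\mumin(T_\bfx V)<-\e(h(\bfx)+H_0)$, where $H_0=(\eta_\ell+\ell)_\ell$.
Writing the nonzero coefficients of the equations as fractions, we see
that $V$ is defined over $k(\bfb)$ for a tuple $\bfb$ of nonzero elements
of~$\Os$ of height $O(H_0)$.

For each integer $n\ge1$, Lemma~\ref{lem:cluster} with $q=1$ and
$H=nH_0$ shows that the points of $\Sigma$ with $h(\bfx)\le nH_0$ are not
dense. Hence those with $h(\bfx)>nH_0$ are dense. It follows that some
$\bfx\in\Sigma$ is generic over $k(\bfb)$ and has $H_0=o(h(\bfx))$. Now
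Lemma~\ref{lem:power}, with $m=q=1$, $\bfc=0$, and $H=h(\bfx)$, gives
$\e H\le O(H_0)+o(H)=o(H)$, which is absurd.
\end{proof}

\begin{proposition}
\label{prop:count}
For every $\e>0$ there is a constant~$C$ with the following property.
Let $V$ have type $(d,\eta)$ for some~$\eta$, let $H\ge C$, and let
$\tau\in\RR$. Then $V$ has at most $e^{\tau+\e H}$ admissible points
$\bfx$ such that $h(\bfx)\le H$ and every subspace of $T_\bfx V$ has
degree at most~$\tau$.
\end{proposition}

\begin{proof}
A sequence of counterexamples gives a variety $V$ over~$\ks$, sequences
$H\to\infty$ and~$\tau$, and an internal set $\Sigma$ of such points with
$\#\Sigma>e^{\tau+\e H}$. For a nonempty internal subset
$\Sigma'\subset\Sigma$, put
\[
  \delta(\Sigma')=\lim\frac{\log\#\Sigma'}{H}.
\]
(This is the coarse dimension of~\cite{Hr}.) It is finite, since there
are only $e^{O(H)}$ points of height at most~$H$. The value of $\delta$
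on a finite union is the maximum of its values on the pieces.

We begin with a reduction. Among the nonempty internal subsets of
$\Sigma'$ with the same value of~$\delta$, choose one whose Zariski
closure is minimal, and call it a \emph{core} of~$\Sigma'$. The closure
of a core is irreducible, and hence geometrically irreducible, because
its rational points are dense. If we remove from a core the points of a
proper closed subset of its closure, then by minimality we change
neither $\delta$ nor the closure.

Fix a real number $\kappa$ with $0<\kappa<\e/2N$. By Bertrand's
postulate there are pairwise distinct sequences of rational primes
$p_0,p_1,\ldots$ with $\log\Nm(p_i)=\kappa H+O_i(1)$. Put
$q_i=p_0\cdots p_{i-1}$, so $q_0=1$. We construct internal sets
$\Sigma\supset\Sigma_0\supset\Sigma_1\supset\cdots$, whose closures are
varieties $V_i$ of dimensions~$e_i$, such that:
\begin{enumerate}
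\item[(i)] $\Sigma_i$ lies in one residue class modulo~$q_i$.
\item[(ii)] Each $\bfx\in\Sigma_i$ is a smooth point of~$V_i$, and
$\mumin(T_\bfx V_i)\ge(i-1)\kappa H$.
\item[(iii)] $\delta(\Sigma_0)=\delta(\Sigma)$ and
$\delta(\Sigma_{i+1})\ge\delta(\Sigma_i)-e_i\kappa$.
\end{enumerate}
Given a set that satisfies~(i), we obtain~(ii) without changing $\delta$
as follows. We pass to a core, and we remove the singular points of its
closure and the points described in Lemma~\ref{lem:cluster} for $q_i$
and~$\kappa/2$. Applied to~$\Sigma$, this produces~$\Sigma_0$.

Suppose that $\Sigma_i$ has been constructed. The reduction of the
projective closure of~$V_i$ at a finite place~$v$ has dimension~$e_i$ and
bounded degree, so it has $O((\mathrm{N}v)^{e_i})$ rational points. The
prime $p_i$ is unramified and lies under no place of~$S$. Hence
$\Sigma_i$ occupies $O(\Nm(p_i)^{e_i})$ residue classes modulo~$p_i$. We
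take a class that contains the most points of~$\Sigma_i$ and apply the
above procedure to those points. This produces $\Sigma_{i+1}$.

By (ii) and~\eqref{eq:subspace}, there is an index $I$ with $e_I=0$.
Then $\Sigma_I$ is a single point~$\bfx$, and (iii) gives
\begin{equation}
  \label{eq:loss}
  \delta(\Sigma)\le\kappa\sum_{i<I}e_i.
\end{equation}
On the other hand, we have a flag
$T_\bfx V\supset T_\bfx V_0\supset\cdots\supset T_\bfx V_I=0$, and (ii)
bounds the degree of each successive quotient from below. Thus
\begin{align*}
  \tau\ge\deg T_\bfx V_0
  &=\sum_{i<I}\deg\bigl(T_\bfx V_i/T_\bfx V_{i+1}\bigr)\\
  &\ge\kappa H\sum_{i<I}(e_i-e_{i+1})(i-1)
  =\kappa H\Bigl(\sum_{i<I}e_i-2e_0\Bigr).
\end{align*}
Together with~\eqref{eq:loss}, this gives
$\delta(\Sigma)\le\lim\tau/H+2N\kappa$. But
$\delta(\Sigma)\ge\lim\tau/H+\e$, a contradiction.
\end{proof}

Combining the two propositions, we find that a variety has essentially no
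more integral points than its tangent lattices predict. For the
applications we include a torus action, which may be trivial.

\begin{theorem}
\label{thm:integral}
Suppose that $\Ocal_S^*$ is infinite, fix a diagonal action of a split
torus~$\TT$ on~$\AA^N$, and let $\e>0$. There is a constant~$C$ with the
following property. For every $\TT$-invariant $V$ of type $(d,\eta)$,
there is a polynomial~$g$ of degree at most~$C$, which is an eigenvector
for~$\TT$ and is not identically zero on~$V$, such that
\[
  \#\bigl\{\bfx\in V\text{ admissible}:g(\bfx)\ne0,\ h(\bfx)\le H,\
  \deg T_\bfx V\le\tau\bigr\}\le Ce^{\tau+\e H}
\]
for all $H\ge\max\{1,\eta\}$ and all $\tau\in\RR$.
\end{theorem}

\begin{proof}
Put $\e'=\e/(2N+1)$, and let $g_0$ be the polynomial given by
Proposition~\ref{prop:free} for~$\e'$. Decompose $g_0$ according to the
characters of~$\TT$, and let $g$ be a component that is not identically
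zero on~$V$. If $g(\bfx)\ne0$, then $u\mapsto g_0(u\bfx)$ is a nonzero
Laurent polynomial of bounded degree. So it is nonzero at some $u$ in a
fixed finite subset of~$\TT(\Ocal_S)$. Multiplication by $u$ is an
isometry $E_\bfx\to E_{u\bfx}$ that carries $T_\bfx V$ to $T_{u\bfx}V$.
Hence each point that we are counting satisfies
\[
  \mumin(T_\bfx V)\ge-2\e'H-O(1).
\]
By additivity, every subspace of $T_\bfx V$ then has degree at most
$\tau+2N\e'H+O(1)$. Now apply Proposition~\ref{prop:count} with~$\e'$,
after increasing $H$ by a constant if necessary.
\end{proof}

\section{Counting points on blowups}
\label{sec:main}

\begin{definition}
A \emph{smooth family of triples} consists of a smooth morphism
$X\to\Bcal$ of smooth projective varieties over~$k$ with geometrically
irreducible fibers~$X_b$, a reduced divisor $D\subset X$, and a closed
subscheme $Y\subset X$ of pure codimension~$r$, subject to the following
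condition. \'Etale locally on~$X$ there are relative coordinates $z_i$ in
which $D$ is given by $z_1\cdots z_a=0$ for some $a\ge0$, and $Y$ is
either empty or given by $z_{a+1}=\cdots=z_{a+r}=0$. For
$P\in X(k)$ outside $D\cup Y$, we set
\[
  \nu(P)=h^{(1)}_{D\cup Y}(P)-h_{K_{X/\Bcal}+D}(P)-r\,h_{\gcd}(P;Y).
\]
\end{definition}

The base $\Bcal$ may be a point, and $D$ and $Y$ may be empty. Another
example is $X=X_0\times X_0$ over~$X_0$, with $D=0$ and $Y$ the diagonal,
which measures the greatest common divisor with respect to a moving
point. We can now state our main result.

\begin{theorem}
\label{thm:main}
Assume Conjecture~\ref{conj:vojta}. Let $(X,D,Y)$ be a smooth family of
triples over~$\Bcal$, let $A$ be an ample divisor on~$X$, and let $\e>0$.
There is a constant~$C$ such that for every $b\in\Bcal(k)$ there is a
hypersurface $Z_b\subset X_b$ of degree at most~$C$, containing the
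fibers of $D$ and~$Y$, for which
\[
  \#\bigl\{P\in X_b(k)\smallsetminus Z_b:
  h_A(P)\le H,\ \nu(P)\le\tau\bigr\}\le Ce^{\tau+\e H}
\]
for all $H\ge1$ and all $\tau\in\RR$.
\end{theorem}

\begin{remark}
By~\eqref{eq:trunccompare},
\begin{equation}
  \label{eq:nu}
  \nu(P)\le h^{(1)}_D(P)-h_{K_{X/\Bcal}+D}(P)-(r-1)h_{\gcd}(P;Y)+O(1).
\end{equation}
When $\Bcal$ is a point and $D\sim-K_X$, this gives~\eqref{eq:intro}. In
general, taking $H=h_A(P)$ and $\tau=\nu(P)$ shows that
\[
  r\,h_{\gcd}(P;Y)+h_{K_{X/\Bcal}+D}(P)
  \le h^{(1)}_{D\cup Y}(P)+\e h_A(P)+\log C
\]
on $X_b(k)\smallsetminus Z_b$. This is a uniform and truncated version
of Theorem~\ref{thm:silverman}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi:\tilde X\to X$ be the blowup along~$Y$. Then
$\tilde D=\pi^*D+\tilde Y$ has relative normal crossings, and
\[
  K_{\tilde X/\Bcal}+\tilde D=\pi^*(K_{X/\Bcal}+D)+r\tilde Y.
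\]
So $(\tilde X,\tilde D,\emptyset)$ has the same function~$\nu$, up
to~$O(1)$. Blowing up the strata of the boundary in order of increasing
dimension, and taking reduced preimages, makes the boundary strict. It
changes neither the log canonical height nor the truncated counting
function, up to~$O(1)$. Off the exceptional divisors, an ample height on
the new variety is $O(h_A)$. We may therefore assume that $Y=\emptyset$
and that $D=D_1+\cdots+D_J$ with each $D_j$ smooth. We use the notation
of Lemma~\ref{lem:factor}, with $n$ so large that
$h_D/n\le(\e/2)h_A$.

\emph{Lifting to a torus.} Let $A_0$ be the pullback of a very ample
divisor on~$\Bcal$. Choose a very ample multiple $A'$ of~$A$ such that
$A'-A_0$ and all $A'-D_j$ are base point free. Let $\bft=(t_i)$ be a
basis for the sections of~$A'$, and let $\sigma_{ji}$ be sections that
generate $\Ocal(A'-D_j)$. Then $s_j\sigma_{ji}=L_{ji}(\bft)$ for linear
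forms~$L_{ji}$. Enlarge $S$ so that all of this extends over~$\Ocal_S$.
For $b\in\Bcal(k)$, consider the conditions
\[
  [\bft]\in X_b,\qquad w_{ji}\,\bfy^{[j]}=L_{ji}(\bft)
\]
on $\bfx=(\bft,\bfy,\bfw)$. We discard the coordinates $t_i$ and $w_{ji}$
for which $t_i$ or $L_{ji}$, respectively, vanishes identically on~$X_b$,
and we require the others to be nonzero. There are finitely many
possibilities for the discarded set. This defines a smooth closed
subvariety $V_b\subset\GG_m^N$. The torus $\TT=\GG_m\times\GG_m^\Mcal$
acts diagonally, by scaling $\bft$ and~$\bfy$, and $V_b$ is a
$\TT$-torsor over an open set $X_b^\circ\subset X_b\smallsetminus D$
whose complement is a bounded number of hyperplane sections. Since
$A'-A_0$ is base point free, $X_b$ is cut out in~$X$ by linear forms
whose coefficients are linear in the coordinates of~$b$. So $V_b$ has
type $(d,\eta_b)$, where $d$ is fixed and $\eta_b\ll h_A(P)$ for every
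$P\in X_b(k)$.

Let $P\in X_b^\circ(k)$. Represent it by coprime $S$-integers~$\bft$ with
$h(\bft)=h_{A'}(P)+O(1)$, and take $\bfy$ from Lemma~\ref{lem:factor}.
For each~$j$, the $w_{ji}$ are then coprime $S$-integers. We obtain an
admissible point $\bfx\in V_b$ above~$P$, with
\begin{equation}
  \label{eq:liftheight}
  \max\{h(\bfx),\eta_b\}\le C_1h_A(P)
\end{equation}
for a constant $C_1\ge1$ that does not depend on $b$ or~$P$.

\emph{The degree of the tangent lattice.} Let $T'\subset T_\bfx V_b$ be
the subspace on which $d\bfy=0$, and let $\xi_0=(\bft,0,\bfw)\in T'$. The
vector $\xi_0$ has norm at least~$1$ at every place, so
$\deg k\xi_0\le0$. The isomorphism $T_\bfx V_b/T'\to E_\bfy$ does not
increase norms, so Lemma~\ref{lem:factor} gives
\[
  \deg(T_\bfx V_b/T')\le h^{(1)}_D(P)+\frac\e2h_A(P)+O(1).
\]

We claim that the remaining isomorphism
\[
  T'/k\xi_0\longrightarrow T_{X/\Bcal}(-\log D)|_P
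\]
is bounded. Let $\xi\in T'\otimes k_v$ have norm at most~$1$. Choose
$i_0$ with $|t_{i_0}|_v$ maximal, and for each $j$ choose $i_j$ with
$|w_{ji_j}|_v$ maximal. These maxima equal~$1$ if $v\notin S$. So at every
place we have
\[
  |dt_i(\xi)|_v\le|t_{i_0}|_v\qquad\text{and}\qquad
  |dw_{ji_j}(\xi)|_v\le|w_{ji_j}|_v.
\]
Since $d\bfy(\xi)=0$, the values on~$\xi$ of the forms $d(t_i/t_{i_0})$
and $d\log(L_{ji_j}/t_{i_0})$ have absolute value at most~$1$, or at
most~$2$ if $v$ is infinite. These forms generate
$\Omega^1_{X/\Bcal}(\log D)$ on the open set
$t_{i_0}\prod_j\sigma_{ji_j}\ne0$. The choice of indices places $P$ in a
fixed compact subset of the $k_v$-points of that open set, and among its
integral points for almost all~$v$. This proves the claim. By
\eqref{eq:slope}, $\deg(T'/k\xi_0)\le-h_{K_{X/\Bcal}+D}(P)+O(1)$. Adding
the three contributions, we get
\begin{equation}
  \label{eq:liftdegree}
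  \deg T_\bfx V_b\le\nu(P)+\frac\e2h_A(P)+O(1).
\end{equation}

\emph{Conclusion.} Apply Theorem~\ref{thm:integral} to~$V_b$ with
$\e/2C_1$ in place of~$\e$. On $V_b$, the eigenvector~$g$ is a Laurent
monomial in~$\bfy$ times a form in~$\bft$ of bounded degree. Let $Z_b$ be
the union of the zero set of this form and
$X_b\smallsetminus X_b^\circ$. By \eqref{eq:liftheight}
and~\eqref{eq:liftdegree}, the points that we are counting lift to
distinct admissible points with
\[
  g(\bfx)\ne0,\qquad h(\bfx)\le C_1H,\qquad
  \deg T_\bfx V_b\le\tau+\frac\e2H+O(1).
\]
If there is any such point, then $\eta_b\le C_1H$. So there are
$O(e^{\tau+\e H})$ of them.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Pn}, \ref{thm:uniform},
and~\ref{thm:BM}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
In Theorem~\ref{thm:main}, take $\Bcal$ to be a point, $X=\PP^n$, and
$Y=V$. For a primitive vector $\bfx$ representing $P\notin V$, the finite
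places give
\[
  \log\gcd\bigl(f_1(\bfx),\ldots,f_t(\bfx)\bigr)\le h_{\gcd}(P;Y)+O(1).
\]
For~(a) we take $D=0$, and for~(b) we take for $D$ the sum of the
coordinate hyperplanes. By~\eqref{eq:nu}, the points to be counted
satisfy, respectively,
\begin{align*}
  \nu(P)&\le(n+1)\log B-(r-1)\log G+O(1),\\
  \nu(P)&\le\log R-(r-1)\log G+O(1).
\end{align*}
Now put $H=\log B+O(1)$, and let $g$ vanish on the exceptional
hypersurfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We use Theorem~\ref{thm:integral} with $S=\{2,\infty\}$ and
\[
  V=\bigl\{(\bfx,m,\bfy)\in\GG_m^{n+1+t}:f_i(\bfx)=my_i
  \text{ for all }i\bigr\}.
\]
This variety is isomorphic to an open subset of~$\GG_m^{n+1}$, it has
type $(d+1,\log\|f\|)$, and it is invariant under
$(\bfx,m,\bfy)\mapsto(\bfx,um,u^{-1}\bfy)$. On~$V$, the resulting
eigenvector is a power of~$m$ times a nonzero polynomial in~$\bfx$ of
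bounded degree. Let $g$ be the product of this polynomial with
$X_1\cdots X_nf_1\cdots f_t$.

Given a point $\bfx$ to be counted, put $m=\gcd_r(f;\bfx)$. This defines
an admissible point $\bfz\in V$ with integer coordinates and with
$h(\bfz)\ll\log(2B\|f\|)$. A tangent vector $(\xi,\gamma,\zeta)$
at~$\bfz$ is determined by $(\xi,\gamma)$ through the equations
\[
  df_i(\xi)-\gamma y_i=m\zeta_i.
\]
If it has norm at most~$1$ at all finite places, then its coordinates
are integers. In that case $(\xi,\gamma)$ lies in the kernel of a map
$\ZZ^{n+1}\to(\ZZ/m\ZZ)^t$, and the Jacobian condition shows that this
kernel has index at least~$m^r$. The real norm of the vector is at least
the Euclidean norm of $(\xi/B,\gamma/m)$. So the tangent lattice has
covolume at least $m^{r-1}/B^n$, which means that
\[
  \deg T_\bfz V\le n\log B-(r-1)\log G.
\]
Theorem~\ref{thm:integral}, with $H$ a fixed multiple of
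$\log(2B\|f\|)$ and with $\e$ suitably decreased, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Choose a rational number $a'$ with $0<a'-a<\e/2$. The divisor $K_X+a'A$
is big, so $-h_{K_X}\le a'h_A+O(1)$ on a dense open set. Apply
Theorem~\ref{thm:main} with $\Bcal$ a point and $D=Y=\emptyset$, so that
$\nu=-h_{K_X}$. It shows that a dense open set has $O(e^{(a+\e)H})$
points with $H-1<h_A(P)\le H$, and indeed that the exponent can be taken
slightly smaller than $a+\e$. If $a+\e>0$, we sum over~$H$. If
$a+\e\le0$, there are only finitely many points in all, and we remove
them.
\end{proof}

\section{Final remarks and questions}
\label{sec:final}

Theorem~\ref{thm:main} implies Conjecture~\ref{conj:vojta}, so the two
statements are equivalent, and the hypothesis cannot be weakened.

Singular centers can be treated by resolution. Let $\rho:X'\to X$ be a
birational morphism of smooth projective varieties under which a closed
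subscheme $Y$ pulls back to a divisor~$F$, and suppose that the
ramification divisor of~$\rho$ is at least~$cF$. Then
Theorem~\ref{thm:main} for~$X'$ shows that, off a proper closed subset,
$O(e^{\tau+\e H})$ points of height at most~$H$ satisfy
\[
  -h_{K_X}(P)-c\,h_{\gcd}(P;Y)\le\tau.
\]

We have proven upper bounds only, and the ultrapower argument gives no
values for the constants. The announced proofs of Vojta's conjecture are
reported to be effective~\cite{Levin2}, so it is natural to ask for an
explicit form of Theorem~\ref{thm:integral}. One would also like to know
how far the factor $e^{\e H}$ can be reduced. Our method uses finitely
many auxiliary varieties for each~$\e$ and gives no rate. In particular,
it does not show that $\log\gcd(a^n-1,b^n-1)=O(n^{1-c})$ for some $c>0$.

\end{document}
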